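\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}[\frac{1}{d}]}

\begin{document}

\title[The Farrell-Jones Conjecture for $BS(1,d)$ without flow spaces]{The Farrell-Jones Conjecture for the solvable Baumslag-Solitar groups without flow spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farrell and Wu that the solvable Baumslag-Solitar groups satisfy the K- and L-theoretic Farrell-Jones Conjecture with coefficients in an additive category. The flow space and its long thin covers are replaced by a single step function on the real line, which is averaged over a F{\o}lner set.
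\end{abstract}

\maketitle

\section{Introduction}

Farrell and Linnell \cite{FL} reduced the fibered isomorphism conjecture for virtually solvable groups to the case of nearly crystallographic groups, and singled out $\Z[\frac12]\rtimes\Z$ as an example that they could not handle. This is the group $BS(1,2)$, where $BS(m,n)=\langle a,t \mid ta^mt^{-1}=a^n\rangle$ for nonzero integers $m,n$. Up to isomorphism, the solvable groups in this family are the groups $BS(1,d)$. They were settled by Farrell and Wu \cite{FW1}, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}\label{mth}
Every solvable Baumslag-Solitar group satisfies the Farrell-Jones Conjecture with coefficients in an additive category, in both K-theory and L-theory.
\end{thm}

The proof in \cite{FW1} verifies the Farrell-Hsiang criterion of Bartels and L\"uck \cite{BL}. To do so it puts a warped metric on the product of a tree and a line, builds a flow space of horizontal geodesics, and applies the long thin covers of Bartels, L\"uck and Reich \cite{BLR}. It also classifies the hyper-elementary subgroups of certain affine groups modulo prime powers. We use the same criterion, but none of these constructions. Apart from the criterion, we quote only the transitivity principle and the conjecture for virtually abelian groups. All three are stated in Section~\ref{main}.

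\begin{rem}
Wegner \cite{W} extended Theorem~\ref{mth} to all virtually solvable groups, and this led to the conjecture for all Baumslag-Solitar groups \cite{FW2}, \cite{GMR}. His proof also uses flow spaces, together with a second transfer. Kasprowski and R\"uping \cite{KR} found a shorter construction of long thin covers, based on dimension theory, which can replace \cite{BLR} in these arguments. Covers of this kind for non-free actions are also studied by Hirshberg and Wu \cite{HW}.
\end{rem}

Our strategy is as follows. Since $BS(1,d)$ is amenable, a contracting map to a simplicial complex can be obtained by averaging any equivariant map to a set, provided that it takes at most six values on each translate of a F{\o}lner set (Section~\ref{model}). The main step is to find such a map. Given a real number $x$, we color the points $x,dx,d^2x,\dots$ by their approximate positions modulo $1$, wait for a local minimum of the color, round the point reached, and scale back. Two local minima that are close in time have the same color, and the rounding is arranged so that they then give the same answer (Section~\ref{round}). Thus periodic and non-periodic orbits need no separate treatment. For the finite quotients we use affine groups modulo a prime (Section~\ref{hyp}).

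Several of the ideas are borrowed. The division into two cases in Section~\ref{main}, and the use of rescaling followed by forward iteration in the second case, come from \cite{FW1}. Cutting orbits at sparse markers goes back to Krieger \cite{Kr}, and choosing markers as local minima of a coloring is a familiar device from parallel algorithms \cite{CV}. For the use of markers to bound the Borel asymptotic dimension of a single map, see \cite{CJMST}, \cite{GH}. Averaging over F{\o}lner sets is standard; compare \cite{SWZ}. Our contribution is Proposition~\ref{key}, and the observation that it is all the geometry that the theorem needs.

Below, FJC means the K- and L-theoretic Farrell-Jones Conjecture with coefficients in an additive category, as formulated in \cite{BFL}. It is taken with respect to the virtually cyclic subgroups unless another family is named. The groups $BS(1,\pm1)$ are virtually abelian, so we fix an integer $d$ of either sign with $|d|\geq2$, and write $\Gamma=BS(1,d)$.

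\section{A Model for $\Zd\rtimes\Z$}\label{model}

In this section we realize $\Gamma$ as a group of affine maps and show how averaging produces contracting maps.

We identify $\Gamma\cong\Zd\rtimes\Z$ with the group of maps
\[
g\colon\R\to\R,\qquad g(x)=d^kx+b,\qquad k\in\Z,\ b\in\Z[\tfrac1d],
\]
so that $a(x)=x+1$ and $t(x)=dx$. Setting $\pi(g)=k$ defines a homomorphism $\pi\colon\Gamma\to\Z$ whose kernel consists of the translations. In particular $\Gamma$ is torsion free. Let $d_\Gamma$ be the left invariant word metric for the generators $a,t$. We will use the relation
\begin{equation}\label{rel}
a^xt^{-i}=t^{-i}a^{d^ix}\qquad(x,i\in\Z,\ i\geq0).
\end{equation}

Call an action of a group on a set $\Omega$ \textbf{admissible} if the setwise stabilizer of every nonempty finite subset of $\Omega$ is abelian and fixes that subset pointwise.

\begin{lem}\label{adm}
The action of $\Gamma$ on $\R$ is admissible.
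\end{lem}

\begin{proof}
The stabilizer of a point contains no nontrivial translation, so $\pi$ embeds it in $\Z$. An element that preserves a finite set with at least two points preserves its diameter. Hence it is a translation, and therefore the identity.
\end{proof}

For an integer $L\geq1$, put $J=L|d|^L$ and
\[
A_L=\{\,t^{-i}a^j \mid 0\leq i<L,\ 0\leq j<J\,\}\subseteq\Gamma .
\]
This set has $LJ$ elements. Left multiplication by $t$ moves only the $J$ elements with $i=0$ out of $A_L$. By \eqref{rel}, left multiplication by $a$ replaces $j$ by $j+d^i$, so for each $i$ it moves at most $|d|^i\leq J/L$ elements out of $A_L$. Therefore
\begin{equation}\label{folner}
|sA_L\,\triangle\,A_L|\leq\frac{2}{L}\,|A_L|\qquad\text{for } s=a,t.
\end{equation}

Recall that the $l^1$-metric on a simplicial complex is given in barycentric coordinates by $d^1(\sum x_v[v],\sum y_v[v])=\sum|x_v-y_v|$. A simplicial action is \emph{cell preserving} if an element that maps a simplex to itself fixes it pointwise.

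\begin{lem}\label{avg}
Let a subgroup $G\subseteq\Gamma$ act admissibly on a set $\Omega$, and let $\lambda\colon\Gamma\to\Omega$ be a $G$-equivariant map with $|\lambda(gA_L)|\leq6$ for all $g\in\Gamma$. Then there are a simplicial complex $E$ of dimension at most $5$, a cell preserving simplicial $G$-action on $E$ with abelian stabilizers, and a $G$-equivariant map $f\colon\Gamma\to E$ such that
\[
d^1(f(g),f(h))\leq\frac2L\,d_\Gamma(g,h)\qquad\text{for all } g,h\in\Gamma .
\]
\end{lem}

\begin{proof}
Let the simplices of $E$ be the nonempty subsets of $\Omega$ with at most six elements. By admissibility, the action on $E$ is cell preserving and has abelian stabilizers. The formula
\[
f(g)=\frac1{|A_L|}\sum_{u\in A_L}[\lambda(gu)]
\]
defines a $G$-equivariant map to $E$. The point $f(gs)$ is given by the same sum taken over $u\in sA_L$, so \eqref{folner} yields $d^1(f(gs),f(g))\leq2/L$ for $s=a,t$. Now apply the triangle inequality.
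\end{proof}

\section{A Rounding Map for $\R$}\label{round}

In this section we construct the function that takes the place of the long thin cover. Fix an integer $L\geq1$. We start with a coloring of the line and a rounding map that is exact whenever a color repeats within $L$ steps.

\begin{lem}\label{color}
There are an integer $C\geq 1$, a finite set $B\subseteq\R$, and functions $c\colon\R\to\{1,\dots,C\}$ and $\rho\colon\R\to\R$ with the following properties:
\begin{itemize}
\item[(i)] $c(x+1)=c(x)$ and $\rho(x+1)=\rho(x)+1$ for all $x$;
\item[(ii)] $c$ and $\rho$ are locally constant outside $B+\Z$;
\item[(iii)] if $1\leq j\leq L$ and $c(d^jx)=c(x)$, then $\rho(d^jx)=d^j\rho(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For $r\in[0,1]$, the set
\[
S_r=\bigcup_{j=1}^{L}\big((d^j-1)r+\Z\big)
\]
is a finite union of cosets of $\Z$. So we can choose $0<\epsilon_r<\frac12$ such that every nonzero element of $S_r$ has absolute value at least $(|d|^L+1)\epsilon_r$. Put $I_r=(r-\epsilon_r,r+\epsilon_r)$. By compactness, finitely many of these intervals, say $I_{r_1},\dots,I_{r_C}$, cover $[0,1]$. Let $B$ be the set of their endpoints.

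For $x\in\R$, let $c(x)$ be the least $k$ such that $x\in I_{r_k}+\Z$. For this $k$, let $\rho(x)$ be the unique point of $r_k+\Z$ with $|x-\rho(x)|<\epsilon_{r_k}$. Properties (i) and (ii) are immediate.

In the situation of (iii), both $\rho(x)$ and $\rho(d^jx)$ lie in $r+\Z$, where $r=r_{c(x)}$. Hence $d^j\rho(x)-\rho(d^jx)\in S_r$. On the other hand,
\[
|d^j\rho(x)-\rho(d^jx)|\leq|d|^j\,|\rho(x)-x|+|d^jx-\rho(d^jx)|<(|d|^L+1)\epsilon_r .
\]
So this element of $S_r$ is zero.
\end{proof}

\begin{defn}
An integer $i\geq L$ is a \textbf{marker} of $x\in\R$ if $c(d^ix)\leq c(d^jx)$ for all integers $j$ with $|j-i|\leq L$. Its \textbf{label} is the real number $d^{-i}\rho(d^ix)$.
\end{defn}

\begin{lem}\label{marker}
Let $x\in\R$.
\begin{itemize}
\item[(i)] For every integer $k\geq0$, $x$ has a marker in $[L+k,\ L+k+2CL]$.
\item[(ii)] Two markers of $x$ that differ by at most $L$ have the same label.
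\end{itemize}
\end{lem}

\begin{proof}
(i) Start at $i=L+k+CL$. As long as $i$ is not a marker, move it by at most $L$ so that $c(d^ix)$ strictly decreases. There are only $C$ colors, so we make fewer than $C$ moves and never leave the stated interval.

(ii) Let $i<i'\leq i+L$ be markers. Each of the colors $c(d^ix)$ and $c(d^{i'}x)$ is at most the other, so they are equal. Lemma~\ref{color}(iii), applied to the point $d^ix$, gives $\rho(d^{i'}x)=d^{i'-i}\rho(d^ix)$.
\end{proof}

\begin{prop}\label{key}
There are a function $\sigma\colon\R\to\R$ and a number $\delta>0$ with the following properties:
\begin{itemize}
\item[(i)] $\sigma(x+1)=\sigma(x)+1$ for all $x$;
\item[(ii)] for every interval $I$ of length less than $\delta$, the set
\[
\{\,d^{-k}\sigma(d^kx)\mid x\in I,\ k=0,\dots,L-1\,\}
\]
has at most six elements.
\end{itemize}
\end{prop}

\begin{proof}
Define $\sigma(x)$ to be the label of the least marker of $x$. By Lemma~\ref{color}(i), the points $x$ and $x+1$ have the same markers, and $d^{-i}\rho(d^ix+d^i)=d^{-i}\rho(d^ix)+1$. This proves (i).

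Let $0\leq k<L$. An integer $i\geq L$ is a marker of $d^kx$ exactly when $i+k$ is a marker of $x$. Hence
\begin{equation}\label{shift}
d^{-k}\sigma(d^kx)=\text{the label of the least marker of $x$ in $[L+k,\infty)$}.
\end{equation}
This marker either lies in $[L,2L]$ or is the least marker of $x$ greater than $2L$. By Lemma~\ref{marker}(ii), all markers in $[L,2L]$ have the same label. So for fixed $x$, the numbers \eqref{shift} take at most two values.

Now let $x$ vary. By Lemma~\ref{marker}(i), the numbers \eqref{shift} are determined by the values $c(d^ix)$ and $\rho(d^ix)$ for $0\leq i\leq T$, where $T=(2C+3)L$. These are locally constant functions of $x$ outside
\[
D=\bigcup_{i=0}^{T}d^{-i}(B+\Z).
\]
The set $D$ is a finite union of cosets of $\Z$, so there is $\delta>0$ such that distinct points of $D$ are at least $\delta$ apart. An interval $I$ of length less than $\delta$ contains at most one point of $D$. Thus $I$ is a union of at most three pieces, namely that point and the intervals on either side of it, on each of which the numbers \eqref{shift} do not depend on $x$. Each piece contributes at most two values, which proves (ii).
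\end{proof}

\section{Hyper-elementary subgroups of $\Z_q\rtimes\Z_{6^m}$}\label{hyp}

In this section we choose the finite quotients of $\Gamma$. We write $\Z_q=\Z/q\Z$.

\begin{defn}
A finite group is \textbf{hyper-elementary} if, for some prime $p$, it has a cyclic normal subgroup of order prime to $p$ whose quotient is a $p$-group.
\end{defn}

\begin{lem}\label{prime}
For each $m\geq2$ there is a prime $q$, not dividing $d$, such that $d$ has multiplicative order $6^m$ modulo $q$. In particular $q>6^m$.
\end{lem}

\begin{proof}
Put $y=d^{6^{m-1}}$. Since $y$ is a square greater than $1$, the integer $y^2-y+1$ is greater than $1$ and prime to $6d$. Let $q$ be one of its prime factors. Modulo $q$ we have $y^3\equiv-1\not\equiv1$. We also have $y\not\equiv-1$, since otherwise $q$ would divide $3$. So $y$ has order $6$. Hence the order of $d$ divides $6^m$ but neither $6^m/2$ nor $6^m/3$.
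\end{proof}

For such a prime $q$, let $\langle d\rangle\cong\Z_{6^m}$ be the group of units of $\Z_q$ generated by $d$. Then $\Z_q\rtimes\langle d\rangle$ is the group of maps $x\mapsto ux+v$ of $\Z_q$ with $u\in\langle d\rangle$ and $v\in\Z_q$. We call $u$ the \emph{slope}. Reduction modulo $q$ is an epimorphism $\Gamma\to\Z_q\rtimes\langle d\rangle$.

\begin{lem}\label{dich}
Every hyper-elementary subgroup $H$ of $\Z_q\rtimes\langle d\rangle$ satisfies one of the following:
\begin{itemize}
\item[(1)] the slopes of $H$ form a subgroup of index at least $2^m$ in $\langle d\rangle$;
\item[(2)] $H$ fixes a point of $\Z_q$.
\end{itemize}
\end{lem}

\begin{proof}
If $H$ contains no nontrivial translation, it embeds in $\langle d\rangle$ and so is cyclic. Its generator is the identity or has slope different from $1$. In either case it has a fixed point, and (2) holds.

Otherwise $H$ contains all translations, because $q$ is prime. Let $V$ be a cyclic normal subgroup of $H$ such that $H/V$ is a $p$-group. Suppose that some $\gamma\in V$ has slope $u\neq1$. The commutator of $\gamma$ with $x\mapsto x+1$ is the translation by $u-1$. It lies in $V$ but does not commute with $\gamma$, which is impossible. So $V$ consists of translations, and the group of slopes of $H$ is a quotient of $H/V$. A $p$-subgroup of $\Z_{6^m}$ has index at least $2^m$, so (1) holds.
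\end{proof}

\section{Proof of the main Theorem}\label{main}

In this section we prove Theorem~\ref{mth}. We first state the general results that we quote.

\begin{defn}[{\cite[Definition 1.1]{BL}}]\label{FH}
Let $G$ be a finitely generated group with a word metric $d_G$, and let $\mathcal F$ be a family of subgroups. Then $G$ is a \textbf{Farrell-Hsiang group} with respect to $\mathcal F$ if there are an integer $N$ and epimorphisms $\Delta_n\colon G\to F_n$ onto finite groups, for $n\geq1$, with the following property. If $H\subseteq F_n$ is hyper-elementary and $\bar H=\Delta_n^{-1}(H)$, then there exist
\begin{itemize}
\item[(i)] a simplicial complex $E_H$ of dimension at most $N$, carrying a cell preserving simplicial $\bar H$-action with stabilizers in $\mathcal F$;
\item[(ii)] an $\bar H$-equivariant map $f_H\colon G\to E_H$ with $d^1(f_H(g),f_H(h))<\frac1n$ whenever $d_G(g,h)<n$.
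\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{BL}}]\label{FHthm}
A Farrell-Hsiang group with respect to $\mathcal F$ satisfies FJC with respect to $\mathcal F$.
\end{thm}

We also need two standard facts. First, virtually abelian groups satisfy FJC. This is contained in \cite[Theorem 1.1]{BFL} for finitely generated ones, and FJC passes to directed colimits \cite[Section 2.3]{BFL}. Second, there is the transitivity principle \cite[Theorem 2.10]{BFL}: if a group satisfies FJC with respect to a family that contains the virtually cyclic subgroups, and every member of that family satisfies FJC, then the group satisfies FJC.

The first fact covers $BS(1,\pm1)$. Since $\Gamma$ is torsion free, its virtually cyclic subgroups are cyclic, hence abelian. So Theorem~\ref{mth} follows from Theorem~\ref{FHthm}, the two facts, and the following claim.

\medskip
\noindent\textbf{Claim.} \emph{Definition~\ref{FH} holds for $\Gamma$ and its abelian subgroups, with $N=5$.}
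\medskip

Given $n$, put $L=2n^2$ and $J=L|d|^L$, and take $\sigma$ and $\delta$ from Proposition~\ref{key}. Choose $m\geq2$ with $2^m>\max\{L,2J/\delta\}$, and let $q$ be as in Lemma~\ref{prime}. Then $2J/q<\delta$. Let $\Delta_n\colon\Gamma\to F_n=\Z_q\rtimes\langle d\rangle$ be reduction modulo $q$, and let $H\subseteq F_n$ be hyper-elementary.

It suffices to find an admissible action of $\bar H$ on a set $\Omega$ and an $\bar H$-equivariant map $\lambda\colon\Gamma\to\Omega$ such that
\begin{equation}\label{goal}
|\lambda(gA_L)|\leq6\qquad\text{for all } g\in\Gamma .
\end{equation}
Indeed, Lemma~\ref{avg} then provides $E_H$ and $f_H$, and $d_\Gamma(g,h)<n$ implies $d^1(f_H(g),f_H(h))<2n/L=1/n$. We treat the two cases of Lemma~\ref{dich} in turn.

\medskip
\noindent\textbf{Case (1).} The slopes of $H$ have index $\ell\geq2^m>L$ in $\langle d\rangle$. Then $\pi(\bar H)\subseteq\ell\Z$. Let $h\in\bar H$ act on $\Omega=\Z$ as translation by $\pi(h)/\ell$. The setwise stabilizer of a nonempty finite set is $\bar H\cap\ker\pi$, which is abelian and acts trivially, so the action is admissible. The map
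\[
\lambda(g)=\lfloor\pi(g)/\ell\rfloor
\]
is $\bar H$-equivariant. Since $\pi(gA_L)$ consists of $L$ consecutive integers, $\lambda$ takes at most two values on $gA_L$.

\medskip
\noindent\textbf{Case (2).} The group $H$ fixes a point of $\Z_q$. Let $\Omega=\R$ with the affine action, which is admissible by Lemma~\ref{adm}. Let $K\subseteq\Gamma$ be the stabilizer of $0\in\Z_q$. Then $t\in K$ and $K\cap\langle a\rangle=\langle a^q\rangle$. Since $\langle a\rangle$ acts transitively on $\Z_q$, every $g\in\Gamma$ can be written as $g=\kappa a^x$ with $\kappa\in K$ and $x\in\Z$. Define
\[
\lambda_0(\kappa a^x)=\kappa\big(q\,\sigma(x/q)\big)\in\R .
\]
Any other expression for $g$ has the form $(\kappa a^{-qz})\,a^{x+qz}$ with $z\in\Z$, and gives the same value by Proposition~\ref{key}(i). So $\lambda_0$ is well defined, and it is clearly $K$-equivariant.

Let $g=\kappa a^x$ and $t^{-i}a^j\in A_L$. By \eqref{rel} we have $g\,t^{-i}a^j=(\kappa t^{-i})\,a^{d^ix+j}$, and $\kappa t^{-i}\in K$. Therefore
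\[
\lambda_0(g\,t^{-i}a^j)=\kappa\big(q\,d^{-i}\sigma(d^iy)\big),\qquad\text{where } y=\frac{x+d^{-i}j}{q}.
\]
As $i$ and $j$ vary, $y$ stays in the interval $\big(\frac{x-J}q,\frac{x+J}q\big)$, whose length is less than $\delta$. By Proposition~\ref{key}(ii), $\lambda_0$ takes at most six values on $gA_L$.

Finally, let $e\in\Z$ represent a fixed point of $H$, so that $\bar H\subseteq a^eKa^{-e}$. The map $\lambda(g)=a^e\big(\lambda_0(a^{-e}g)\big)$ is $\bar H$-equivariant and satisfies \eqref{goal}. This proves the Claim, and with it Theorem~\ref{mth}. \qed

\section{Further results}

In this section we note that the Claim also recovers the extension of Theorem~\ref{mth} given in \cite[Section 6]{FW1}, in the stronger form known from \cite{W}.

A group $G$ satisfies FJCw if $G\wr F$ satisfies FJC for every finite group $F$. The following general facts are proved in \cite[Section 2.3]{W}, independently of the main theorem of that paper. Abelian groups satisfy FJCw. The property passes to overgroups of finite index. It holds for any group that is a Farrell-Hsiang group with respect to the family of its subgroups satisfying FJCw.

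\begin{cor}
The solvable Baumslag-Solitar groups satisfy FJCw. So does every semidirect product $\Z[\frac1p]\rtimes V$ with $p$ prime and $V$ virtually cyclic.
\end{cor}

\begin{proof}
The first statement follows from the Claim and the facts above. If $V$ is finite, then $\Z[\frac1p]\rtimes V$ is virtually abelian. Otherwise, since the automorphisms of $\Z[\frac1p]$ are the multiplications by $\pm p^k$ with $k\in\Z$, the group $V$ has an infinite cyclic subgroup of finite index with a generator acting as $p^k$ for some $k\geq0$. So $\Z[\frac1p]\rtimes V$ has a subgroup of finite index that is abelian or isomorphic to $BS(1,p^k)$.
\end{proof}

\end{document}
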